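\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{$C^*$-algebra}
\newcommand{\Cs}{$C^*$-algebras}
\newcommand{\mul}{\mathcal{M}(A)}
\newcommand{\mulb}{\mathcal{M}(B)}
\newcommand{\de}{\partial_e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\LA}{\mathrm{LAff}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\begin{document}
\title[Extremal richness by comparison of projections]{Extremal richness of corona algebras by comparison of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a nonunital, nonelementary, separable simple \C\ with real rank zero, stable rank one and strictly unperforated $V(A)$. When $\mul$ has real rank zero, Perera characterized the extremal richness of $\mul/A$ in terms of the infinite extremal quasitraces of $A$. We give a short proof of his theorem, which reduces the problem to one equation between affine functions and uses no extension theory and no index maps. The obstructions to extremal richness, for both $\mul/A$ and $\mul$, are obtained without any hypothesis on the real rank of $\mul$.
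\end{abstract}

\maketitle

\section*{Introduction}

Extremal richness, a notion due to Brown and Pedersen \cite{bpe}, is a version of stable rank one that allows infinite projections. For a prime unital \C\ it says that the one-sided invertible elements are dense. Larsen and Osaka \cite{lo} studied it for multiplier and corona algebras of simple \Cs, and found that for $AF$ algebras the answer depends on the extremal traces.

Perera \cite{per} treated the nonunital, nonelementary, separable simple \Cs\ $A$ with real rank zero, stable rank one and strictly unperforated $V(A)$. His main result consists of Theorems 2.12 and 3.12 of that paper. If $A$ has two or more infinite extremal quasitraces, then $\mul/A$ is not extremally rich. If it has none and $RR(\mul)=0$, then $\mul/A$ is extremally rich. If it has exactly one and $RR(\mul)=0$, then $\mul/A$ is extremally rich precisely when the complementary face of that quasitrace is closed, and precisely when the bounded ideal of $\mul$ is not stably cofinite. We give a simpler proof of all these statements.

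The proof in \cite{per} works along a chain of ideals $A\subset L(A)\subseteq I_{fin}(A)\subseteq\mul$. It draws on structure theorems, mostly from \cite{id}, which show that various subquotients are purely infinite simple or have stable rank one. These are assembled by extension theorems from \cite{bpe} and \cite{lo}. To apply the latter, one must determine the extreme points of $\mul/L(A)$, lift unitaries by an index computation, and lift proper isometries by a separate argument.

None of these steps is needed here. We work in $\mul/A$ itself, and all we use about its ideals is that it is prime. The question becomes whether equivalent projections of $\mul$ have complements that are comparable modulo $A$. On taking ranks, it becomes a question about the equation $f+g=f+h=d$, where $d$ is the scale of $A$. One can cancel $f$ at every extremal quasitrace where $d$ is finite, and this gives both positive results. Both negative results come from one function, obtained by lowering $d$ at a single infinite extremal quasitrace.

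Several ingredients are known. Ara, Pedersen and Perera showed that a unital \C\ of real rank zero is extremally rich exactly when its partial isometries extend to extreme ones \cite[Section 9]{qb}. They used a criterion of this kind, together with extension theory and the techniques of \cite{per} and \cite{id}, to study corona rings of regular rings \cite{app}. Apart from \cite{per}, that is the closest earlier work. The classification of multiplier projections by rank comes from \cite{gok} and \cite{id}. The equation above already occurs in the lifting arguments of \cite{per}, and affine functions are lowered on a face in \cite[Section 4]{id} and \cite[Section 3]{knz}. We prove what we need of each of these. Our contribution is the direct route from them to the theorem.

Section 1 lists the standard facts that we quote and compares projections by rank. Section 2 contains the reduction to affine functions, followed by the cases of finite scale and of several infinite extremal quasitraces. Section 3 deals with the remaining case. It ends by showing that $\mul$ is never extremally rich, which was proved in \cite{per} when $RR(\mul)=0$.

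\section{Notation and Preliminaries}

Throughout the paper, $A$ is a nonunital, nonelementary, separable simple \C\ with real rank zero and stable rank one. Its monoid $V(A)$ of equivalence classes of projections is then cancellative. We always assume that $V(A)$ is {\bf strictly unperforated}, so that $nx<ny$ implies $x<y$. Two projections $e,f$ are {\bf comparable} if $e\lesssim f$ or $f\lesssim e$.

Fix a nonzero projection $p\in A$, and let $K=Q_p$ be the set of densely defined lower semicontinuous quasitraces $\tau$ on $A$ with $\tau(p)=1$. Evaluation on projections identifies $K$ with the state space of $(K_0(A),[p])$; see \cite[Theorem III.1.3]{bh} and \cite[Theorem 5.6]{id}. The ordered group $K_0(A)\cong K_0(pAp)$ is countable and simple, has positive cone $V(A)$, and has Riesz interpolation \cite{zh}. Hence $K$ is a metrizable Choquet simplex \cite[Theorem 10.17]{poag}. Each $x\in K_0(A)$ gives an element $\wh x$ of the space $\Aff(K)$ of continuous affine functions, and $\wh x>0$ if $x$ is the class of a nonzero projection. Inequalities between functions, strict or not, are meant at every point. We quote three facts about $A$.

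\begin{itemize}
\item[(A1)] If $x\in K_0(A)$ and $\wh x>0$, then $x\in V(A)$. This is \cite[Theorem 4.12]{poag} together with strict unperforation.
\item[(A2)] The set $\{\wh x\mid x\in K_0(A)\}$ is uniformly dense in $\Aff(K)$ (\cite[Theorem 6.9.3]{bl}; see also \cite{pardo}).
\item[(A3)] The algebra $\mul/A$ is prime. In fact it has a smallest nonzero closed ideal \cite[Remark 2.9]{lin}.
\end{itemize}

Let $\LA(K)$ be the monoid of lower semicontinuous affine functions $K\to(-\infty,\infty]$, and let $\LA(K)^{++}$ consist of the strictly positive ones. All these functions are bounded below, and we put $0\cdot\infty=0$. For $s$ in the extreme boundary $\de K$, the {\bf complementary face} $\{s\}'$ is the union of the faces of $K$ that miss $s$. It contains $\de K\setminus\{s\}$. We also quote three facts about metrizable simplices. See \cite[Proposition 3.1]{knz} for the first two and \cite[\S II.6]{al} for the third.

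\begin{itemize}
\item[(K1)] Each $f\in\LA(K)^{++}$ is the supremum of a sequence $0<f_1<f_2<\cdots$ in $\Aff(K)$.
\item[(K2)] Functions in $\LA(K)$ that agree on $\de K$ are equal. (After adding a constant, this follows from (K1), Choquet's theorem and monotone convergence.)
\item[(K3)] For $s\in\de K$ there is an upper semicontinuous affine function $\chi_s:K\to[0,1]$ with $\chi_s(s)=1$ and zero set $\{s\}'$. Every $x\ne s$ in $K$ can be written as $\chi_s(x)s+(1-\chi_s(x))x'$ with $x'\in\{s\}'$.
\end{itemize}

Put $B=A\otimes\mathbb{K}$. We regard $\mul$ and its matrix algebras as corners of $\mulb$, where direct sums of projections can be formed. Then $\mul/A$ is a corner of $\mulb/B$, and $\pi$ denotes either quotient map. The {\bf rank} of a projection $P\in\mulb$ is the function
$$\wh P=\sup\{\wh{[e]}\mid e\in B\mbox{ is a projection and }e\le P\}.$$
Since $PBP$ is separable with real rank zero, it has an increasing sequential approximate unit of projections \cite{bpf}. Thus $P=\sum p_n$ strictly, for orthogonal projections $p_n\in B$. For any such decomposition $\wh P=\sum\wh{p_n}$, because every $e$ as above is subequivalent to a partial sum. So the rank is additive, is invariant under equivalence, and lies in $\LA(K)^{++}$ when $P\ne0$.

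The {\bf scale} $d$ of $A$ is the rank of the unit $1$ of $\mul$. The set of {\bf infinite extremal quasitraces} is
$$\Gamma=\{s\in\de K\mid d(s)=\infty\},$$
and $A$ has {\bf finite scale} if $\Gamma$ is empty.

The first lemma is a form of \cite[Theorem 3.10]{id}, proved by the usual intertwining argument.

\begin{lem}\label{rank}
\mbox{}
\begin{itemize}
\item[$(a)$] Every $f\in\LA(K)^{++}$ is the rank of a projection in $\mulb\setminus B$.
\item[$(b)$] Projections $P,Q\in\mulb\setminus B$ with the same rank are equivalent.
\item[$(c)$] If $f,g\in\LA(K)^{++}$ and $f+g=d$, then there is a projection $P\in\mul$ such that $P$ and $1-P$ lie outside $A$ and have ranks $f$ and $g$.
\end{itemize}
\end{lem}
\pf
$(a)$. Take $f_n$ as in (K1), and put $f_0=0$ and $x_0=0$. By (A2) there are $x_n\in K_0(A)$ with $f_{n-1}<\wh{x_n}<f_n$ for $n\ge1$. By (A1), $x_n-x_{n-1}$ is the class of a nonzero projection $r_n$ in a matrix algebra over $A$. The block diagonal projection $r_1\oplus r_2\oplus\cdots$ lies in $\mulb\setminus B$ and has rank $f$.

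$(b)$. Choose strictly increasing sequences of projections $P_n,Q_n\in B$ that converge strictly to $P$ and $Q$. Since $\wh{P_n}<\wh P=\sup_m\wh{Q_m}$, compactness gives $\wh{P_n}<\wh{Q_m}$ for large $m$. The same holds with $P$ and $Q$ interchanged. By (A1), after passing to subsequences we have
$$0\le[P_1]\le[Q_1]\le[P_2]\le[Q_2]\le\cdots.$$
Let $x_1,x_2,\ldots\in V(A)$ be the successive differences in this chain. With $P_0=Q_0=0$ and $x_0=0$, cancellation gives
$$[P_n-P_{n-1}]=x_{2n-2}+x_{2n-1},\qquad [Q_n-Q_{n-1}]=x_{2n-1}+x_{2n}.$$
Splitting these projections accordingly, we get $P=\sum p_i$ and $Q=\sum q_i$ with $[p_i]=[q_i]=x_i$. Choose $v_i\in B$ with $v_i^*v_i=p_i$ and $v_iv_i^*=q_i$. Then $\sum v_i$ converges strictly and implements $P\sim Q$.

$(c)$. Use $(a)$ to find projections $F,G\notin B$ of ranks $f,g$. By $(b)$ we have $F\oplus G\sim1$. Let $P\le1$ correspond to $F$ under this equivalence.\qed

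\medskip

For $g,h\in\LA(K)$, write
$$g\preceq h\quad\mbox{if}\quad g+k=h\mbox{ for some }k\in\LA(K).$$
The function $k$ may take negative values, but not the value $-\infty$. So $g\preceq h$ forces $h$ to be infinite wherever $g$ is. This relation describes comparison modulo $A$ (compare \cite[Proposition 1.4]{agop} when $RR(\mul)=0$).

\begin{lem}\label{comp}
For projections $P,Q\in\mul\setminus A$, we have $\pi(P)\lesssim\pi(Q)$ if and only if $\wh P\preceq\wh Q$.
\end{lem}
\pf
If $\pi(P)\lesssim\pi(Q)$, there is $x\in Q\mul P$ with $P-x^*x\in PAP$. Choose a projection $e\in PAP$ with $\|(P-e)(P-x^*x)(P-e)\|<1$. Then $(P-e)x^*x(P-e)$ is invertible in the corner of $P-e$. The polar decomposition of $x(P-e)$ therefore gives $P-e\sim Q'\le Q$ in $\mul$, and $\wh Q=\wh P+(\wh{Q-Q'}-\wh e)$.

Conversely, let $\wh P+k=\wh Q$. Choose $n\in\mathbb{N}$ with $k+n>0$, and a projection $R\in\mulb$ of rank $k+n$. Let $e\in B$ be the direct sum of $n$ copies of $p$. By Lemma~\ref{rank}~$(b)$ we have $P\oplus R\sim Q\oplus e$, and hence $\pi(P)\lesssim\pi(Q)$.\qed

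\section{Extremal richness and comparison of complements}

In this section we translate the extremal richness of $\mul/A$ into a property of the scale. We then check that property when $\Gamma$ is empty, and disprove it when $\Gamma$ has at least two points.

\begin{defi}
{\rm \cite[Section 3]{bpe}}
An element of a unital \C\ $D$ is {\bf quasi-invertible} if it has the form $aub$, where $a,b$ are invertible and $u$ is an extreme point of the unit ball. If these elements are dense, $D$ is {\bf extremally rich}.
\end{defi}

By Kadison's theorem, the extreme points are the partial isometries $u$ with $(1-uu^*)D(1-u^*u)=0$. It follows that extremal richness passes to quotients. Isometries and co-isometries are always extreme, and a prime algebra has no other extreme points.

The next lemma contains what we need of the ideas behind the criterion in \cite[Section 9]{qb}.

\begin{lem}\label{gen}
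Let $D$ be a unital \C.
\begin{itemize}
\item[$(a)$] If $D$ is prime and extremally rich, and $e,f\in D$ are equivalent projections, then $1-e$ and $1-f$ are comparable.
\item[$(b)$] If $RR(D)=0$, $x\in D$ and $\eps>0$, then there are a projection $P\in D$ and an element $v\in D$ with $\|x-xP\|<\eps$, $v^*v=P$ and $xP=v|xP|$.
\end{itemize}
\end{lem}
\pf
$(a)$. Let $w^*w=e$ and $ww^*=f$, and choose a one-sided invertible $y$ with $\|y-w\|<1$. Taking adjoints interchanges $e$ and $f$, so we may assume that $y$ is left invertible. The element $z=1+w^*(y-w)$ is invertible, and $wz=fy$. Hence $a=yz^{-1}(1-e)$ satisfies $fa=w(1-e)=0$. Since $yz^{-1}$ is left invertible, $a^*a$ is invertible in $(1-e)D(1-e)$. The polar decomposition of $a$ gives $1-e\lesssim1-f$.

$(b)$. Put $\delta=\eps^2/3$, and choose a self-adjoint $b$ with finite spectrum and $\|x^*x-b\|<\delta$. Let $P$ be the spectral projection of $b$ for $(2\delta,\infty)$. Then $\|x(1-P)\|^2<3\delta$ and $Px^*xP\ge\delta P$. Take $v=xP(Px^*xP)^{-1/2}$, with the inverse computed in $PDP$.\qed

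\begin{prop}\label{red}
If $\mul/A$ is extremally rich, then for all $f,g,h\in\LA(K)^{++}$,
\begin{equation}\tag{$*$}
f+g=f+h=d\quad\Longrightarrow\quad g\preceq h\ \mbox{ or }\ h\preceq g.
\end{equation}
The converse holds if $RR(\mul)=0$.
\end{prop}
\pf
Let $f+g=f+h=d$. Lemma~\ref{rank}~$(c)$ gives projections $P,Q\in\mul\setminus A$ of rank $f$ whose complements lie outside $A$ and have ranks $g$ and $h$. By Lemma~\ref{rank}~$(b)$, $P\sim Q$. If $\mul/A$ is extremally rich, then $\pi(1-P)$ and $\pi(1-Q)$ are comparable, by (A3) and Lemma~\ref{gen}~$(a)$. Lemma~\ref{comp} now yields $(*)$.

Conversely, assume $(*)$ and $RR(\mul)=0$. Given $x\in\mul$ and $\eps>0$, take $P$ and $v$ as in Lemma~\ref{gen}~$(b)$, and put $Q=vv^*$. We claim that $\pi(1-P)$ and $\pi(1-Q)$ are comparable. This is trivial if one of them is zero or if $P=0$. Otherwise it follows from $(*)$ and Lemma~\ref{comp}, because
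$$\wh P+\wh{1-P}=\wh P+\wh{1-Q}=d.$$
So there is a partial isometry $w\in\pi((1-Q)\mul(1-P))$ such that $u=\pi(v)+w$ is an isometry or a co-isometry. Since $\pi(xP)=u\,\pi(|xP|)$, the quasi-invertible element $u(\pi(|xP|)+\eps)$ lies within $2\eps$ of $\pi(x)$.\qed

\medskip

We test $(*)$ on the following function, a special case of the constructions in \cite[Section 4]{id} and \cite[Section 3]{knz}.

\begin{lem}\label{low}
For each $s\in\Gamma$ there is $d_s\in\LA(K)^{++}$ such that $d_s(s)=1$ and $d_s=d$ on $\de K\setminus\{s\}$. It satisfies $d/2+d_s/2=d$.
\end{lem}
\pf
Write $1-p=\sum q_n$ with orthogonal projections $q_n\in A$, so that $d=1+\sum\wh{q_n}$. Put
$$d_s=1+\sum_n\big(\wh{q_n}-\wh{q_n}(s)\chi_s\big).$$
By (K3), the $n$th term of the series is affine, lower semicontinuous and nonnegative. It vanishes at $s$ and agrees with $\wh{q_n}$ at the other extreme points. This proves the first assertion. The second follows from (K2), since $d(s)=\infty$.\qed

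\begin{theor}\label{first}
{\rm (\cite[Theorem 2.12]{per})}
Let $A$ be as in Section 1.
\begin{itemize}
\item[$(a)$] If the scale of $A$ is finite and $RR(\mul)=0$, then $\mul/A$ is extremally rich.
\item[$(b)$] If $Q_p$ contains two distinct infinite extremal quasitraces, then neither $\mul/A$ nor $\mul$ is extremally rich.
\end{itemize}
\end{theor}
\pf
By Proposition~\ref{red}, it is enough to decide whether $(*)$ holds.

$(a)$. If $f+g=f+h=d$, then $f$ is finite on $\de K$. So $g=h$ on $\de K$, and hence everywhere by (K2). Thus $(*)$ holds.

$(b)$. Let $s,t\in\Gamma$ be distinct, and take $f=d/2$, $g=d_s/2$ and $h=d_t/2$. Then $g(s)<\infty=h(s)$ and $h(t)<\infty=g(t)$. Thus $(*)$ fails.\qed

\section{Extremal richness with a single infinite extremal quasitrace}

When $\Gamma=\{s\}$, the functions $g$ and $h$ in $(*)$ can differ at only one extreme point. We need to know when such a difference can be lower semicontinuous. The use of the Krein--Milman theorem below is adapted from \cite[Lemma 3.7 and Proposition 3.8]{per}.

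\begin{lem}\label{face}
For $s\in\de K$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\{s\}'$ is closed;
\item[$(b)$] $\chi_s$ is continuous;
\item[$(c)$] some $k\in\LA(K)$ is bounded on $\de K\setminus\{s\}$ but not on $K$.
\end{itemize}
\end{lem}
\pf
$(a)\Rightarrow(b)$. For $0\le c<1$, the set $\{\chi_s\le c\}$ is the image of the compact set $[0,c]\times\{s\}'$ under $(\lambda,x)\mapsto\lambda s+(1-\lambda)x$. So $\chi_s$ is lower, as well as upper, semicontinuous.

$(b)\Rightarrow(c)$. Take $k=\infty\cdot\chi_s=\sup_n n\chi_s$.

$(c)\Rightarrow(a)$. Choose a real $c$ such that the compact convex set $L=\{k\le c\}$ contains $\de K\setminus\{s\}$. The convex hull of $L\cup\{s\}$ is compact, so it equals $K$ by the Krein--Milman theorem. This has two consequences: every zero of $\chi_s$ lies in $L$, and $k(s)=\infty$ because $k$ is unbounded. By (K3), $k$ is then infinite wherever $\chi_s>0$. Hence $\{s\}'=L$.\qed

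\medskip

The {\bf bounded ideal} $I_b(A)$ of \cite{per} is the closed ideal of $\mul$ such that, for every $n$, a projection in $M_n(\mul)$ belongs to $M_n(I_b(A))$ exactly when its rank is bounded. It is called {\bf stably cofinite} if $\mul/I_b(A)$ is stably finite.

\begin{theor}\label{second}
{\rm (\cite[Theorem 3.12]{per})}
Let $A$ be as in Section 1, and suppose that $s$ is the only infinite extremal quasitrace in $Q_p$. If $RR(\mul)=0$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\mul/A$ is extremally rich;
\item[$(b)$] $\{s\}'$ is closed;
\item[$(c)$] $I_b(A)$ is not stably cofinite.
\end{itemize}
The implications $(a)\Rightarrow(b)\Rightarrow(c)$ hold whatever the real rank of $\mul$.
\end{theor}
\pf
$(a)\Rightarrow(b)$. By Proposition~\ref{red} we may apply $(*)$ to $f=h=d/2$ and $g=d_s/2$. As $g(s)<\infty=h(s)$, we must have $g+k=h$ for some $k\in\LA(K)$, and $k(s)=\infty$. At the other extreme points $g$ and $h$ are equal and finite, so $k$ vanishes there. Now apply Lemma~\ref{face}.

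$(b)\Rightarrow(a)$. Let $f+g=f+h=d$. Then $g=h$ on $\de K\setminus\{s\}$, where $f$ is finite. By symmetry we may assume that $g(s)+c=h(s)$ with $c\in[0,\infty]$. Since $\chi_s$ is continuous, $c\chi_s\in\LA(K)$, and $g+c\chi_s=h$ by (K2). So $(*)$ holds, and Proposition~\ref{red} applies.

$(b)\Rightarrow(c)$. The functions $f=\wh{1-p}$, $g=1$ and $h=1+\infty\cdot\chi_s$ lie in $\LA(K)^{++}$, and $f+g=f+h=d$ by (K2). Lemma~\ref{rank} gives equivalent projections $P,Q\in\mul$ whose complements have ranks $g$ and $h$. Then $1-P\in I_b(A)$ and $1-Q\notin I_b(A)$, so the unit of $\mul/I_b(A)$ is infinite.

$(c)\Rightarrow(b)$. Take $x\in M_n(\mul)$ whose image modulo $M_n(I_b(A))$ is a nonunitary isometry. The algebra $M_n(\mul)$ has real rank zero \cite{bpf}, so Lemma~\ref{gen}~$(b)$ with $\eps=1$ provides $P$ and $v$. The image of $1_n-P$ has norm at most $\|x-xP\|<1$, and is therefore zero. It follows that $v$ and $x$ have the same image. Hence the rank $g$ of $1_n-P$ is bounded, and the rank $h$ of $1_n-vv^*$ is not. Since $\wh P+g=\wh P+h=nd$, we have $g=h$ on $\de K\setminus\{s\}$. Apply Lemma~\ref{face} with $k=h$.\qed

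\begin{corol}
{\rm (\cite[Corollary 3.13]{per})}
Under the hypotheses of Theorem~\ref{second}, including $RR(\mul)=0$, suppose that $\de K$ is compact. Then $\mul/A$ is extremally rich if and only if $s$ is isolated in $\de K$.
\end{corol}
\pf
If $\chi_s$ is continuous, then $s$ is isolated in $\de K$. Conversely, if $s$ is isolated, the indicator function of $\{s\}$ is continuous on the compact set $\de K$. It therefore extends to some $a\in\Aff(K)$ \cite[Corollary 11.15]{poag}, necessarily nonnegative. Then $k=\sup_n na$ satisfies Lemma~\ref{face}~$(c)$. In both directions, Lemma~\ref{face} and Theorem~\ref{second} finish the proof.\qed

\medskip

Comparison of complements also applies to the multiplier algebra. The last result is \cite[Proposition 3.14]{per} without the hypothesis $RR(\mul)=0$.

\begin{prop}
If $A$ is as in Section 1, then $\mul$ is not extremally rich.
\end{prop}
\pf
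Apply Lemma~\ref{rank}~$(c)$ to $f=\wh{1-p}$ and $g=\wh p=1$. By Lemma~\ref{rank}~$(b)$, the resulting projection $P$ is equivalent to $1-p$. The algebra $\mul$ is prime, since $A$ is a simple essential ideal. If it were extremally rich, $1-P$ and $p$ would be comparable by Lemma~\ref{gen}~$(a)$. They have the same finite rank, and only the zero projection has rank zero, so they would be equivalent. This is impossible, because $p\in A$ and $1-P\notin A$.\qed

\begin{thebibliography}{99}

\bibitem{al} E. M. Alfsen, {\it Compact convex sets and boundary integrals}, Springer-Verlag, 1971.

\bibitem{agop} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, {\it Separative cancellation for projective modules over exchange rings}, Israel J. Math. {\bf 105} (1998), 105--137.

\bibitem{qb} P. Ara, G. K. Pedersen and F. Perera, {\it An infinite analogue of rings with stable rank one}, J. Algebra {\bf 230} (2000), 608--655; arXiv:math/9910131.

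\bibitem{app} P. Ara, G. K. Pedersen and F. Perera, {\it Extensions and pullbacks in $QB$-rings}, Algebr. Represent. Theory {\bf 8} (2005), 75--97; arXiv:math/0107104.

\bibitem{bl} B. Blackadar, {\it $K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{bh} B. Blackadar and D. Handelman, {\it Dimension functions and traces on $C^*$-algebras}, J. Funct. Anal. {\bf 45} (1982), 297--340.

\bibitem{bpf} L. G. Brown and G. K. Pedersen, {\it $C^*$-algebras of real rank zero}, J. Funct. Anal. {\bf 99} (1991), 131--149.

\bibitem{bpe} L. G. Brown and G. K. Pedersen, {\it On the geometry of the unit ball of a $C^*$-algebra}, J. Reine Angew. Math. {\bf 469} (1995), 113--147.

\bibitem{poag} K. R. Goodearl, {\it Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. {\bf 20}, Amer. Math. Soc., 1986.

\bibitem{gok} K. R. Goodearl, {\it $K_0$ of multiplier algebras of $C^*$-algebras with real rank zero}, $K$-Theory {\bf 10} (1996), 419--489.

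\bibitem{knz} V. Kaftal, P. W. Ng and S. Zhang, {\it Purely infinite corona algebras}, J. Operator Theory {\bf 82} (2019); numbering as in arXiv:1804.02618.

\bibitem{lo} N. S. Larsen and H. Osaka, {\it Extremal richness of multiplier algebras and corona algebras of simple $C^*$-algebras}, J. Operator Theory {\bf 38} (1997), 131--149.

\bibitem{lin} H. Lin, {\it Simple $C^*$-algebras with continuous scales and simple corona algebras}, Proc. Amer. Math. Soc. {\bf 112} (1991), 871--880.

\bibitem{pardo} E. Pardo, {\it Metric completions of ordered groups and $K_0$ of exchange rings}, Trans. Amer. Math. Soc. {\bf 350} (1998), 913--933.

\bibitem{per} F. Perera, {\it Extremal richness of multiplier and corona algebras of simple $C^*$-algebras with real rank zero}, J. Operator Theory {\bf 44} (2000), 413--431; numbering as in arXiv:math/9906180.

\bibitem{id} F. Perera, {\it Ideal structure of multiplier algebras of simple $C^*$-algebras with real rank zero}, Canad. J. Math. {\bf 53} (2001), 592--630; numbering as cited in \cite{per}.

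\bibitem{zh} S. Zhang, {\it A Riesz decomposition property and ideal structure of multiplier algebras}, J. Operator Theory {\bf 24} (1990), 209--225.

\end{thebibliography}

\end{document}
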